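\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\MaxW}{\mathsf{MaxW}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\bid}{\mathrm{bid}}
\newcommand{\MC}{\textnormal{\textsc{MaskedChain}}}

\title{Online Weighted Matching:\\ Approaching $1-1/e$ Without Large Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For online weighted bipartite matching with free disposal, the best known competitive ratio is $0.6$, and no algorithm can exceed $1-1/e$. The upper bound is known to be approachable when advertisers have large capacities. We approach it with unit capacities and arbitrary weights, provided that the optimum does not rely on individual edges. For every $d\ge3$ we give a randomized algorithm that, on every instance, earns at least $1-1/e-(\ln d)/d$ times the weight of the best fractional matching with entries at most $1/d$. This benchmark equals the optimum if, for example, every impression occurs $d$ times somewhere in the input. A sharper form of our bound exceeds $0.6$ at $d=100$, and the limit $1-1/e$ is optimal. We do not improve the ratio $0.6$ over all instances. The algorithm passes each impression along a fixed random order of the advertisers, and each advertiser chooses so that the impressions it leaves behind form an exactly independent sequence.
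\end{abstract}

\section{Introduction}

In online weighted bipartite matching, a set of advertisers is known at the start and impressions arrive one at a time. Each impression reveals its edge weights and must be assigned at once. Under \emph{free disposal}~\cite{FKMMP09}, an advertiser may receive many impressions and is credited with the heaviest. For unweighted and vertex-weighted graphs the optimal competitive ratio is $1-1/e$~\cite{KVV90,AGKM11}. For edge weights, the greedy ratio $1/2$ was first improved to $0.501$ in~\cite{FZ17}. The record is now $0.6$, due to Farhadi and Hajiaghayi~\cite{FH26}. Whether $1-1/e$ is attainable remains open.

\textbf{Spread Optima.}
Let $\OPT_d$ be the largest weight of a fractional matching that puts at most $1/d$ on each edge. By K\H{o}nig's edge-coloring theorem, this is the largest average weight of $d$ edge-disjoint matchings. Thus $\OPT_1=\OPT$, and $\OPT_d$ is close to $\OPT$ when there are many disjoint ways to be nearly optimal. The usual large-capacity assumption implies $\OPT_d=\OPT$, but it is much stronger. With large capacities a deterministic algorithm approaches $1-1/e$~\cite{FKMMP09}, whereas against $\OPT_d$ deterministic algorithms cannot beat $1/2$ for any $d$.

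\subsection{Our Contributions}

Our main result determines the optimal ratio against $\OPT_d$ as $d$ grows. The constant $\gamma_d$ is given explicitly in~\eqref{eq:gamma}.

\begin{theorem}\label{thm:main}
For every $d\ge1$, the algorithm $\MC(d)$ satisfies $\E[\ALG]\ge\gamma_d\,\OPT_d$ on every instance. We have $\gamma_d\ge1-1/e-(\ln d)/d$ for $d\ge3$, and $\gamma_{100}>0.6002$.
\end{theorem}

Call two advertisers, or two impressions, \emph{twins} if they have the same weight vector. Twin impressions need not arrive near each other.

\begin{corollary}\label{cor:twins}
Suppose that every edge of some optimal matching has an endpoint whose twin class has size at least $d$. Then $\E[\ALG]\ge\gamma_d\,\OPT$.
\end{corollary}

Twin advertisers give the large-capacity setting. For twin impressions with unit capacities, the best bound we know of in the literature is the general ratio $0.6$.

Theorem~\ref{thm:main} follows from a stronger statement, which only asks that the optimal edges be hard to predict. The algorithm does not need to know the distribution that appears in it.

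\begin{theorem}\label{thm:unpredictable}
Draw an instance together with a matching $M$ of it from a finitely supported distribution, independently of the algorithm's coins. Let $p_{t,a}$ be the probability that $M$ matches impression $t$ to advertiser $a$, given the first $t$ impressions. Then $\MC(d)$ satisfies
\[
 \E[\ALG]\ \ge\ \gamma_d\;\E\Big[\sum_{t,a}w_{t,a}\min\{p_{t,a},1/d\}\Big].
\]
\end{theorem}

For example, the upper triangular distribution of~\cite{KVV90} has a unique perfect matching, yet $p_{t,a}\le 1/d$ for all but the last $d$ impressions. More generally, a distribution that rules out the ratio $1-1/e$ must place a constant fraction of its optimum on edges whose $p_{t,a}$ is bounded away from zero.

\begin{proposition}\label{prop:tight}
Fix $d$. No online algorithm guarantees $c\cdot\OPT_d$ for a constant $c>1-1/e$, and no deterministic algorithm guarantees it for $c>1/2$. Both claims hold on unweighted instances in which every impression occurs $d$ times.
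\end{proposition}

\textbf{Where We Fall Short.}
These results improve on the ratio $0.6$ only for instances or distributions whose optimum is sufficiently spread or unpredictable. When $\OPT_d$ is much smaller than $\OPT$, Theorem~\ref{thm:main} says little. In particular, we neither raise the worst-case record of~\cite{FH26} nor decide whether $1-1/e$ is attainable on all instances.

\textbf{Technique.}
An advertiser that already holds a heavy impression should leave the next one to others. Such adaptive choices correlate the advertisers, and these correlations are the main difficulty of the problem. We remove them exactly. Each advertiser tracks what an observer could infer about its holding from the impressions that get past it. It accepts an impression only when its true holding lies in the lowest quantile of this belief. The observer then sees independent coin flips, so the next advertiser faces an independent supply. The analysis reduces to two inequalities in one real variable.

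\subsection{Related Works}

\textbf{Online Correlated Selection.}
The approach of~\cite{FZ17} was developed into online correlated selection by Fahrbach et al.~\cite{FHTZ22}, who obtained $0.5086$. Later ratios are $0.5093$~\cite{SA21}, $0.519$~\cite{GHH21}, $0.5368$~\cite{BC21}, $0.5562$~\cite{HPYZ26} and $0.6$~\cite{FH26}. Another version of~\cite{FH26} gives $0.556195$. For the related AdWords problem with general bids, the optimal ratio is strictly below $1-1/e$~\cite{PZ26}.

We borrow several ideas from this line of work. Choosing candidates from expectations over all runs, so that they are deterministic, goes back to~\cite{FZ17}. Accounting separately at each weight level is from~\cite{DHKMY16,FHTZ22}. Dual credits that average over the state of the rounding process appear in~\cite{FH26,HPYZ26}. Ordering the offline side at random is from~\cite{KVV90}.

\textbf{Rounding Small Values.}
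Cohen and Wajc~\cite{CW18} and Blikstad et al.~\cite{BSVW24} show that fractional matchings with small entries can be rounded online almost without loss. These are the closest results in spirit to ours. They concern solutions in which each vertex has load at most one, whereas under free disposal an advertiser is filled repeatedly. We do not use them.

\textbf{Quantile Rules and Independent Outputs.}
Acting only when one's state lies in a low quantile is the rule of Alaei's magician~\cite{Ala14}. That a server can turn an independent input stream into an independent output stream is the phenomenon behind Burke's theorem in queueing~\cite{Bur56}. Our rule applies the quantile conditionally on the outputs in order to obtain this property.

\section{Preliminaries}

Let $A$ be the set of advertisers, and number the impressions $t=1,\dots,n$ in order of arrival. The weights are $w_{t,a}\ge0$, with zero for missing edges. The instance is fixed independently of the algorithm's coins. We add to $A$ a set of $d$ dummy advertisers whose weights are all zero. An impression assigned to a dummy is discarded.

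Random variables of the algorithm are set in sans serif. Let $\MaxW_a^t$ be the largest weight assigned to $a$ up to time $t$, with $\MaxW_a^0=0$. Then $\ALG=\sum_a\MaxW_a^n$. The benchmark is
\[
 \OPT_d=\max\Big\{\sum_{t,a}w_{t,a}y_{t,a}\ :\ \sum_a y_{t,a}\le1,\ \ \sum_t y_{t,a}\le1,\ \ 0\le y_{t,a}\le\tfrac1d\Big\}.
\]
We write $x^+=\max\{x,0\}$ and define
\begin{equation}\label{eq:gamma}
 \varepsilon_k=\frac1{2(d-k+2)}+\frac1{2e(k-1/3)},\qquad
 \gamma_d=1-\frac1e-\frac1d\sum_{k=1}^d\varepsilon_k .
\end{equation}
The numerical claims about $\gamma_d$ are checked in Appendix~\ref{app:constants}. We also use the convex decreasing function
\[
 \psi(q)=e^{-q}-e^{-1},\qquad 0\le q\le1 .
\]

\section{The \MC\ Algorithm}

The algorithm begins by drawing a uniformly random order $\pi$ of the advertisers. For each impression it selects $d$ candidates deterministically and offers the impression to them in the order $\pi$ until one accepts. Algorithm~\ref{alg} gives the details.

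\begin{algorithm}[ht]
\caption{$\MC(d)$}\label{alg}
\DontPrintSemicolon
Draw a uniformly random order $\pi$ of $A$\;
Set $\MaxW_a\gets0$ and $\Q_a(\ell)\gets1$ for all $a\in A$ and $\ell>0$\;
\For{$t=1,2,\dots,n$}{
  Set $\bid_{t,a}\gets\gamma_d\,w_{t,a}-\alpha_a^{t-1}$ for all $a\in A$, with $\alpha$ as in~\eqref{eq:alpha}\;
  Let $N_t$ consist of the $d$ highest bidders, with ties broken by a fixed rule\;
  $\Free\gets1$\;
  \For{$k=1,\dots,d$}{
    Let $a$ be the $k$th member of $N_t$ in the order $\pi$, and let $r=d-k$\;
    Draw $\U$ uniformly from $[\Q_a(\MaxW_a),\,\Q_a(\MaxW_a+)]$\;
    \If{$\Free=1$ \textnormal{and} $\U\le1/(r+1)$}{
      Assign $t$ to $a$, update $\MaxW_a$, and set $\Free\gets0$\;
    }
    Update $\Q_a$ by~\eqref{eq:update}\;
  }
}
\end{algorithm}

\subsection{Variable Descriptions}

\begin{itemize}
\item The \emph{belief} $\Q_a(\ell)$ is a conditional probability that $\MaxW_a<\ell$ (Lemma~\ref{lem:mask}). It is a step function of the level $\ell$. We put $\Q_a(0)=0$, write $\Q_a(v+)$ for its right limit at $v$, and write $\Q_a^t$ for its value after time $t$.

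\item The update in line 12 is applied at every level $\ell>0$. With $q=\Q_a(\ell)$ and $z=\min\{1-q,\,rq\}$, it is
\begin{equation}\label{eq:update}
 \Q_a(\ell)\gets
 \begin{cases}
  q-z/r & \text{if }\Free=1,\\
  q-q/k & \text{if }\Free=0\text{ and }\ell\le w_{t,a},\\
  q+z/k & \text{if }\Free=0\text{ and }\ell> w_{t,a}.
 \end{cases}
\end{equation}
The last candidate accepts any free impression, so the first case never occurs with $r=0$. The update does not distinguish an impression taken by $a$ from one taken before it reached $a$.

\item The \emph{credit} of $a$ after time $t$ is
\begin{equation}\label{eq:alpha}
 \alpha_a^t=\int_0^\infty\E\big[\psi(\Q_a^t(\ell))\big]\,d\ell .
\end{equation}
The expectation is over all of the algorithm's randomness, including $\pi$. Above the largest weight seen by $a$ we have $\Q_a^t=1$, so the integral is finite. Also $\alpha_a^0=0$.
\end{itemize}

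By induction on $t$, the credits $\alpha_a^{t-1}$, the bids $\bid_{t,a}$ and the set $N_t$ are deterministic functions of the first $t$ impressions. Dummies always bid zero, so every member of $N_t$ has a nonnegative bid. Appendix~\ref{app:time} shows that estimating the credits gives a polynomial-time algorithm.

\subsection{The Masking Property}

Let $\Y_a^t=1$ if impression $t$ is assigned neither to $a$ nor to an advertiser before $a$ in $\pi$, and let $\Y_a^t=0$ otherwise. We call these bits the \emph{outputs} of $a$. Let $r_a^t$ be the number of members of $N_t$ that come after $a$.

\begin{lemma}\label{lem:mask}
Fix the instance and condition on $\pi$. For every advertiser $a$:
\begin{enumerate}
\item $\Pr[\Y_a^t=1\mid\Y_a^1,\dots,\Y_a^{t-1}]=r_a^t/d$. In particular, the outputs of $a$ are mutually independent.
\item $\Q_a^t(\ell)=\Pr[\MaxW_a^t<\ell\mid\Y_a^1,\dots,\Y_a^t]$ for all $t$ and $\ell>0$.
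\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along $\pi$ and, for each advertiser, induction on $t$. Let $\X^t$ be the output at time $t$ of the predecessor of $a$, with $\X^t=1$ if $a$ is first. These bits depend only on the coins of earlier advertisers, and they are mutually independent by the outer induction. The holding, belief and outputs of $a$ before time $t$ are functions of $\X^1,\dots,\X^{t-1}$ and of $a$'s own coins. Hence $\X^t$ is independent of all of these jointly with the coin that $a$ uses at time $t$.

If $a\notin N_t$, then $\Y_a^t=\X^t$ and the state of $a$ does not change, so both claims carry over. Suppose that $a$ is the $k$th member of $N_t$, and let $r=d-k$. Then $\Pr[\X^t=1]=(r+1)/d$ and $\Pr[\X^t=0]=(k-1)/d$.

Condition on $\Y_a^1,\dots,\Y_a^{t-1}$. By the second claim at time $t-1$, the variable $\U$ is the randomized quantile of $\MaxW_a^{t-1}$. It is therefore uniform on $[0,1]$. Moreover, with $q=\Q_a^{t-1}(\ell)$, the events $\MaxW_a^{t-1}<\ell$ and $\U<q$ agree almost surely. We have $\Y_a^t=1$ exactly when $\X^t=1$ and $\U>1/(r+1)$. This has probability $r/d$, which proves the first claim.

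For the second claim, let $z=\min\{1-q,rq\}$. Then
\begin{align*}
 \Pr[\Y_a^t=1,\ \MaxW_a^t<\ell]&=\frac{r+1}d\Big(q-\frac1{r+1}\Big)^+=\frac{rq-z}d,\\
 \Pr[\Y_a^t=0,\ \MaxW_a^t<\ell]&=\frac{k-1}d\,q+\mathbf 1[\ell>w_{t,a}]\,\frac{r+1}d\min\Big\{q,\frac1{r+1}\Big\}\\
 &=\frac{(k-1)q+\mathbf 1[\ell>w_{t,a}]\,(q+z)}d .
\end{align*}
Dividing by $r/d$ and $k/d$, respectively, gives~\eqref{eq:update}.
\end{proof}

\subsection{Intuition for Approaching $1-1/e$}

Each candidate receives the impression with probability $1/d$, and it does so in the runs where its holding is lightest. On average, its belief therefore moves as in the optimal fractional algorithm, which fills each advertiser from the bottom. The cost of masking is that the belief is random and $\psi$ is convex.

A candidate near the front of the chain reveals a lot when an impression disappears. A candidate near the back reveals a lot when an impression survives. In position $k$, the cost is of order $1/k+1/(d-k+1)$ per unit of assigned mass. A random position makes the average cost $O((\log d)/d)$.

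\section{Analysis of the Competitive Ratio}

\subsection{Outline of the Main Proof}

The following lemma says that each candidate can pay a $1/d$ share of its bid out of its expected gain and still fund the increase in its credit.

\begin{lemma}\label{lem:pay}
Fix the instance and let $s_a^t=\E[\MaxW_a^t]-\alpha_a^t$. Then $\alpha_a^t\ge\alpha_a^{t-1}$ for all $a$ and $t$. If $a\in N_t$, then $s_a^t-s_a^{t-1}\ge\bid_{t,a}/d$. Otherwise $s_a^t=s_a^{t-1}$.
\end{lemma}

We first deduce the theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:unpredictable}]
Let $\beta_t=\frac1d\sum_{a\in N_t}\bid_{t,a}$. Summing Lemma~\ref{lem:pay} over $a$ and $t$ shows that, for each fixed instance,
\begin{equation}\label{eq:primal}
 \E[\ALG]\ \ge\ \sum_a\alpha_a^n+\sum_t\beta_t .
\end{equation}
Put $y_{t,a}=\min\{p_{t,a},1/d\}$. For each $t$ these numbers are at most $1/d$ and sum to at most one. Since $N_t$ holds the $d$ highest bids and those bids are nonnegative,
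\[
 \beta_t\ \ge\ \sum_a y_{t,a}\,\bid_{t,a}\ \ge\ \gamma_d\sum_a w_{t,a}y_{t,a}-\sum_a p_{t,a}\,\alpha_a^{t-1}.
\]
Now average over the instance and $M$. The credit $\alpha_a^{t-1}$ is determined by the first $t$ impressions, so
\[
 \E\Big[\sum_t p_{t,a}\,\alpha_a^{t-1}\Big]
 =\E\Big[\sum_t\mathbf 1[(t,a)\in M]\,\alpha_a^{t-1}\Big]\le\E[\alpha_a^n].
\]
The inequality holds because $M$ uses $a$ at most once and credits never decrease. Substituting into~\eqref{eq:primal} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the instance and let $y$ attain $\OPT_d$. The bipartite matching polytope is integral, so $y$ is the vector of marginals of a random matching $M$. Apply Theorem~\ref{thm:unpredictable} with $p_{t,a}=y_{t,a}\le1/d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twins}]
Average the optimal matching over all permutations within twin classes. The result is a fractional matching of the same weight. Every edge in its support has at least $d$ symmetric copies that share an endpoint, so its value is at most $1/d$. Hence $\OPT_d=\OPT$.
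\end{proof}

It remains to prove Lemma~\ref{lem:pay}, which we do one level at a time. In the next two subsections, fix $q\in[0,1]$ and $k\in\{1,\dots,d\}$, and put $r=d-k$, $\theta=1-q$ and $z=\min\{\theta,rq\}$. Let $q'$ be the result of applying~\eqref{eq:update} to $q$, where $\Free=1$ with probability $r/d$ and $\Free=0$ with probability $k/d$.

\subsection{Levels Below the Weight of the Impression}

Define $L(u)=u-1+e^{-u}$ for $u\ge0$ and $L(u)=0$ for $u<0$. This function is continuously differentiable, and $L'$ is nondecreasing and $1$-Lipschitz. For $q\in[0,1]$,
\begin{equation}\label{eq:L}
 (1-q)-\psi(q)=\tfrac1e-L(q),\qquad L'(q)=1-e^{-q}=1-\tfrac1e-\psi(q).
\end{equation}

\begin{lemma}\label{lem:low}
If $\ell\le w_{t,a}$, then $\E[q']\le q$ and $d\,\big(L(q)-\E[L(q')]\big)\ge L'(q)-\varepsilon_k$.
\end{lemma}

\begin{proof}
Both outcomes decrease $q$ weakly, which gives the first claim. For $r\ge1$ we have $q-z/r=(q-\theta/r)^+$, and so $L(q-z/r)=L(q-\theta/r)$. Therefore $d\,(\E[L(q')]-L(q))+L'(q)=B+F$, where
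\[
 B=r\big(L(q-\theta/r)-L(q)\big)+\theta L'(q),\qquad
 F=k\big(L(q-q/k)-L(q)\big)+qL'(q),
\]
and the first term of $B$ is omitted if $r=0$.

For $0\le h<3$, comparing power series gives $e^h-1-h\le h^2/(2(1-h/3))$. Since $q^2e^{-q}$ increases on $[0,1]$,
\[
 F=ke^{-q}\Big(e^{q/k}-1-\frac qk\Big)\le\frac{q^2e^{-q}}{2(k-q/3)}\le\frac1{2e(k-1/3)} .
\]

It remains to show that $B\le1/(2(r+2))$. If $r=0$, then $B=\theta L'(q)\le\theta q\le1/4$. If $r\ge1$, then
\[
 B=r\int_0^{\theta/r}\big(L'(q)-L'(q-v)\big)\,dv\ \le\ r\int_0^{\theta/r}\min\{v,q\}\,dv .
\]
When $\theta/r\le q$, we have $\theta\le r/(r+1)$, and the right side is
\[
 \frac{\theta^2}{2r}\le\frac r{2(r+1)^2}\le\frac1{2(r+2)} .
\]
Otherwise the right side is $q\theta-rq^2/2=q-(1+r/2)q^2\le1/(2(r+2))$. Thus $B+F\le\varepsilon_k$.
\end{proof}

\subsection{Levels Above the Weight of the Impression}

At these levels the impression brings no gain, but the output still moves the belief. The resulting increase in credit is covered by the term $-\alpha_a^{t-1}$ in the bid.

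\begin{lemma}\label{lem:high}
If $\ell>w_{t,a}$, then $\E[q']=q$ and $d\,\big(\E[\psi(q')]-\psi(q)\big)\le\psi(q)$.
\end{lemma}

\begin{proof}
If $r=0$, then $z=0$ and $q'=q$, so there is nothing to prove. Otherwise $q'$ equals $q-z/r$ with probability $r/d$ and $q+z/k$ with probability $k/d$. Its mean is $q$.

Put $h=z/r$, so that $h\le q\le1$. We use $e^h-1-h\le h^2$ on $[0,1]$ and $e^{-u}-1+u\le u^2/2$ for $u\ge0$. Together with $z\le\theta$, these give
\begin{align*}
 d\,\big(\E[\psi(q')]-\psi(q)\big)
 &=e^{-q}\Big(r\,(e^h-1-h)+k\Big(e^{-z/k}-1+\frac zk\Big)\Big)\\
 &\le e^{-q}\Big(zh+\frac{z^2}{2k}\Big)
 \le e^{-q}\Big(\theta q+\frac{\theta^2}2\Big)
 =e^{-q}\Big(\theta-\frac{\theta^2}2\Big).
\end{align*}
The last expression is at most $e^{-q}(1-e^{-\theta})=\psi(q)$.
\end{proof}

\subsection{Combining the Levels}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
If $a\notin N_t$, neither the holding nor the belief of $a$ changes. Let $a\in N_t$, and condition on $\pi$ and on the earlier outputs of $a$. This fixes the position $k$ of $a$ in $N_t$ and the value $q=\Q_a^{t-1}(\ell)$. By Lemma~\ref{lem:mask}, $\Q_a^t(\ell)$ is then distributed as $q'$.

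At every level $\E[q']\le q$. Since $\psi$ is convex and decreasing, $\E[\psi(q')]\ge\psi(q)$. Hence $\alpha_a^t\ge\alpha_a^{t-1}$.

Lemma~\ref{lem:mask} also gives $\E[\MaxW_a^t]=\int_0^\infty\E[1-\Q_a^t(\ell)]\,d\ell$. So
\[
 s_a^t=\int_0^\infty\E\big[1-\Q_a^t(\ell)-\psi(\Q_a^t(\ell))\big]\,d\ell .
\]
Consider the conditional expected change of the quantity in brackets at time $t$. For $\ell\le w_{t,a}$ it is at least $(1-1/e-\varepsilon_k-\psi(q))/d$, by Lemma~\ref{lem:low} and~\eqref{eq:L}. For $\ell>w_{t,a}$ it is at least $-\psi(q)/d$, by Lemma~\ref{lem:high}.

The set $N_t$ is deterministic, so $k$ is uniform on $\{1,\dots,d\}$ and $\E[1-1/e-\varepsilon_k]=\gamma_d$. The variables $k$ and $q$ may be dependent, but they occur in separate terms. Taking expectations and integrating over $\ell$ gives
\[
 s_a^t-s_a^{t-1}\ \ge\ \frac1d\big(\gamma_d\,w_{t,a}-\alpha_a^{t-1}\big)=\frac{\bid_{t,a}}d .\qedhere
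\]
\end{proof}

\section{Conclusion}

We have shown that the ratio $1-1/e$ can be approached with unit capacities and arbitrary weights whenever no optimal edge can be predicted with more than a small probability. The worst-case question remains open, and our method meets a specific obstacle there. The first candidate in a chain has nothing to hide its choices behind, and the last must take whatever is left. When the optimal partner of an impression is known to lie in a short list, such end positions carry a constant share of its value. Reaching $1-1/e$ on all instances along these lines would require a form of masking that treats the candidates symmetrically.

\appendix

\section{Deferred Proofs}

\subsection{The Constants in Theorem~\ref{thm:main}}\label{app:constants}

By~\eqref{eq:gamma}, $\gamma_d=1-1/e-T_d/d$, where
\[
 T_d=\frac12\sum_{j=2}^{d+1}\frac1j+\frac1{2e}\sum_{k=1}^d\frac1{k-1/3}.
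\]
We have $T_3<1<\ln3$. For $d\ge4$,
\[
 T_d-T_{d-1}=\frac1{2(d+1)}+\frac1{2e(d-1/3)}\le\frac1d\le\ln\frac d{d-1}.
\]
So $T_d\le\ln d$ for all $d\ge3$.

For $d=100$, keep the first few terms of each sum and bound the rest using $1/x\le\int_{x-1/2}^{x+1/2}du/u$. This gives
\[
 T_{100}\le\frac12\Big(\frac56+\ln29\Big)+\frac1{2e}\Big(\frac32+\frac35+\frac38+\ln\frac{601}{19}\Big)<2.1004+1.0907<3.192 .
\]
Hence $\gamma_{100}>0.63212-0.03192=0.6002$.

\subsection{Proof of Proposition~\ref{prop:tight}}

The first claim uses the instance of~\cite{KVV90} with every vertex replaced by $d$ twins. Take $m$ groups of $d$ advertisers and put the groups in a uniformly random hidden order. In phase $s=1,\dots,m$, present $d$ impressions adjacent to groups $s,\dots,m$ of this order. Spreading phase $s$ evenly over group $s$ shows that $\OPT_d=md$.

During phase $s$, the hidden order of the remaining groups is uniform. So for $j\ge s$, group $j$ receives at most $d/(m-s+1)$ of that phase's impressions in expectation. Therefore
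\[
 \frac{\E[\ALG]}{md}\le\frac1m\sum_{j=1}^m\min\Big\{1,\sum_{s=1}^j\frac1{m-s+1}\Big\}
 \ \longrightarrow\ \int_0^1\min\{1,-\ln(1-u)\}\,du=1-\frac1e
\]
as $m\to\infty$.

For the second claim, take $2d$ advertisers and present $d$ impressions adjacent to all of them. A deterministic algorithm assigns these within some set $S$ of $d$ advertisers. Then present $d$ impressions adjacent only to $S$. The algorithm earns at most $d$, while $\OPT_d=2d$. \qed

\subsection{A Polynomial-Time Implementation}\label{app:time}

\begin{proposition}
For $0<\epsilon<1/2$, there is a version of $\MC(d)$ that uses a number of arithmetic operations polynomial in $n$, $|A|$, $d$ and $1/\epsilon$ and satisfies $\E[\ALG]\ge(1-2\epsilon)\,\gamma_d\,\OPT_d$.
\end{proposition}

\begin{proof}
A belief has at most $t+1$ steps at time $t$, so only the credits need attention. Lemmas~\ref{lem:mask} and~\ref{lem:pay} hold for any fixed sequence of candidate sets of size $d$. We estimate $\alpha_a^{t-1}$ by rerunning the first $t-1$ rounds, with the same candidate sets but a fresh order and fresh coins, and averaging $\int\psi(\Q_a^{t-1}(\ell))\,d\ell$.

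Let $\bar w$ be the largest weight for which $a$ has been a candidate. Each sample lies in $[0,\bar w]$. Its mean is at least $\bar w/(ed)$, because $\psi(q)\ge(1-q)/e$ and $a$ receives that impression with probability $1/d$. By a Chernoff bound, $O(d\,\epsilon^{-2}\log(2t|A|/\epsilon))$ samples give, after rescaling, an estimate $\tilde\alpha_a^{t-1}\in[\alpha_a^{t-1},(1+\epsilon)\alpha_a^{t-1}]$ except with probability $\epsilon/(2t^2|A|)$. We form the bids from these estimates.

With probability at least $1-\epsilon$, all estimates are accurate. Condition on simulation coins for which this holds. The candidate sets are then fixed and independent of the real run. Estimated bids are at most the true bids, so~\eqref{eq:primal} holds with $\beta_t$ replaced by the average $\tilde\beta_t\ge0$ of the $d$ highest estimated bids. If $y$ attains $\OPT_d$, then
\[
 \tilde\beta_t\ge\sum_a y_{t,a}\big(\gamma_d\,w_{t,a}-(1+\epsilon)\alpha_a^n\big).
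\]
Summing over $t$ shows that the conditional expectation of $\ALG$ is at least $\gamma_d\,\OPT_d/(1+\epsilon)$. Finally, $(1-\epsilon)/(1+\epsilon)\ge1-2\epsilon$.
\end{proof}

\end{document}
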